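\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Lie}{Lie}

\begin{document}

\title{Bogomolov's Inequality on Compact Complex Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the largest Iitaka dimension of a line bundle
$L\subset\Omega^1_X$ on a compact complex manifold of dimension $N$,
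without any K\"ahler hypothesis. It equals $\max\{1,N-3\}$. Thus
Bogomolov's inequality $\kappa(L)\leq 1$ holds up to dimension four and
fails in every higher dimension. For $p$-forms we find the maximum up
to an error of one. In the last part we prove that a compact complex
contact manifold of dimension $2n+1\geq 3$ has Kodaira dimension at
most $n$, and that equality occurs in dimensions $3$, $7$ and $11$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a connected compact complex manifold of dimension $N$ and
let $L\subset\Omega^p_X$ be an invertible subsheaf, $p\geq 1$. Its
\emph{Iitaka dimension} $\kappa(L)$ is the largest dimension of the
image of $X$ under a linear system $|L^m|$, $m>0$. For projective $X$,
Bogomolov \cite{Bog79} proved that
$$
\kappa(L)\leq p .
$$
The case $p=1$ generalizes the classical lemma of Castelnuovo and
de~Franchis.

The proof rests on the closedness of holomorphic forms on $X$ and on
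its ramified covers, so it also works for K\"ahler manifolds. On a
general compact complex manifold holomorphic forms need not be closed,
and the question arises what remains of the inequality. For surfaces
nothing changes. The closest earlier work is that of Brunella
\cite{Bru}, who described the integrable $1$-forms on threefolds of
positive algebraic dimension and deduced a Castelnuovo--de~Franchis
lemma for non-K\"ahler threefolds. We know of no earlier bound in
arbitrary dimension.

In section~\ref{sec:one} we answer the question for $1$-forms.

\begin{thm}\label{thm:one}
Let $X$ be a compact complex manifold of dimension $N$. Every
invertible subsheaf $L\subset\Omega^1_X$ satisfies
$$
\kappa(L)\leq\max\{1,\,N-3\}.
$$
The bound is attained for every $N\geq1$. For $N\geq 4$ it is attained
by the conormal bundle of a non-singular foliation of codimension one.
\end{thm}

For forms of higher degree we obtain the following.

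\begin{thm}\label{thm:p}
For $1\leq p\leq N$, let $b(N,p)$ be the maximum of $\kappa(L)$ over
all compact complex manifolds $X$ of dimension $N$ and all invertible
subsheaves $L\subset\Omega^p_X$. Then
$$
\max\{p,\,N-3\}\leq b(N,p)\leq\max\{p,\,N-2\}.
$$
\end{thm}

So Bogomolov's inequality always holds if $p\geq N-2$, and it has
counterexamples whenever $p\leq N-4$. Here our result falls short of a
complete answer, and we leave open

\begin{problem}
Is $b(N,p)=N-3$ for $2\leq p\leq N-3$?
\end{problem}

Section~\ref{sec:contact} treats the subbundles $L\subset\Omega^1_X$
which are furthest from being integrable, namely contact structures.
For these $\kappa(L)$ is the Kodaira dimension of $X$. It equals
$-\infty$ if $X$ is projective, by Druel \cite{Dru98}, or K\"ahler, by
Demailly \cite{Dem02}; see \cite{Liu26} for the structure of the
K\"ahler ones. The familiar non-K\"ahler examples, such as the Iwasawa
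manifold and the others with a global contact form
\cite{For00,KPU25}, have Kodaira dimension zero.

\begin{thm}\label{thm:contact}
A compact complex contact manifold $X$ of dimension $2n+1\geq 3$ has
$\kappa(X)\leq n$. For $n=1,3,5$ there is such a manifold with $K_X$
semi-ample and $\kappa(X)=n$.
\end{thm}

We have not been able to decide whether this bound is always sharp.

\begin{problem}
For which $n$ does equality occur? Is the Kodaira dimension of compact
contact manifolds unbounded?
\end{problem}

The upper bounds come from Bogomolov's covering trick, carried one step
further. We pass to a cover on which the base of the Iitaka fibration
has many closed $1$-forms. Multiplying by them, we reach degree $N-1$,
where every holomorphic form is closed. Theorem~\ref{thm:one} needs in
addition a residue argument for periods. This is a rank one case of the
regularity and monodromy theorems for the Gauss--Manin connection,
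cf.~\cite{Kat70,Ste76}. We prove it directly, to make clear that no
K\"ahler metric is involved.

The examples use two known constructions. The first is a fibre bundle
whose fibre is a compact quotient of $\mathrm{PGL}_2(\C)$. As far as we
recall, bundles of this kind appear in Lescure's work on group actions
on Dolbeault cohomology \cite{Les93}. The second is the symplectic
structure of Donagi and Markman on families of intermediate Jacobians
\cite{DM96}; compare also \cite{ACD02}. We claim no priority for the
two examples of smallest dimension, those of remark~\ref{rem:CdF} and
section~\ref{sec:n=1}.

\section{Holomorphic forms and the Iitaka fibration}

\begin{notation}
Manifolds are connected. Let $f:Y\to B$ be a surjective holomorphic map
of compact complex manifolds. We write $B^\circ\subset B$ for the
Zariski open set over which $f$ is a submersion. Over $B^\circ$ there
are local coordinates $(b,y)$ with $f(b,y)=b$. The \emph{vertical
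degree} of a form $\sum\psi_{IJ}\,db_I\wedge dy_J$ is the largest $|J|$
with $\psi_{IJ}\not\equiv 0$ for some $I$. A form is \emph{horizontal}
if it has no term with $|J|>0$. This can be tested at a general point,
so it makes sense for dominant meromorphic maps as well. We usually
omit $f^*$ in front of functions and forms.
\end{notation}

\subsection{Two sources of closed forms}

\begin{fact}\label{fact:stokes}
On a compact complex manifold of dimension $N$ every holomorphic
$(N-1)$-form $\psi$ is closed.
\end{fact}

Indeed, $\int d\psi\wedge\overline{d\psi}=0$ by Stokes' theorem, and
$i^{N^2}d\psi\wedge\overline{d\psi}\geq 0$ pointwise.

\begin{lem}\label{lem:horizontal}
Let $f:Y\dashrightarrow B$ be a dominant meromorphic map from a compact
complex manifold to a projective variety. Then every horizontal
holomorphic form $\eta$ on $Y$ is closed.
\end{lem}

\begin{proof}
Using resolution and Stein factorization, we may assume that $f$ is
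holomorphic with connected fibres and that $B$ is a projective
manifold. Over $B^\circ$ the form $\eta$ is a section of
$f^*\Omega^q_B$, so it is the pull-back of a holomorphic form $\eta_B$
on $B^\circ$.

Let $D\subset B\setminus B^\circ$ be a prime divisor, and choose a
prime divisor $E\subset Y$ which maps onto $D$. Near a general point of
$E$ there are coordinates in which
$$
f(x_1,\dots,x_N)=(x_1^e,x_2,\dots,x_k),\qquad k=\dim B .
$$
The restriction of $\eta$ to $\{x_{k+1}=\dots=x_N=0\}$ is holomorphic.
It is invariant under multiplication of $x_1$ by $e$-th roots of unity,
and therefore descends to a holomorphic form. So $\eta_B$ extends over
the general point of $D$, and then over $B$ by Hartogs' theorem. Since
$B$ is projective, $\eta_B$ is closed.
\end{proof}

\subsection{Passing to a cover}

\begin{lem}\label{lem:cover}
Let $L$ be a line bundle on a compact complex manifold $X$ with
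$k=\kappa(L)\geq 1$. Then there are
\begin{enumerate}
\item a compact complex manifold $Y$ and a generically finite
surjection $g:Y\to X$,
\item a surjection $f:Y\to B$ with connected fibres onto a projective
manifold of dimension $k$,
\item closed holomorphic $1$-forms $\beta_1,\dots,\beta_k$ on $B$ with
$\beta_1\wedge\dots\wedge\beta_k\not\equiv0$,
\item a line bundle $A$ on $B$, a non-zero map $f^*A\to g^*L$, and
sections $a_0,\dots,a_k$ of $A$ whose quotients $u_i=a_i/a_0$ satisfy
$du_1\wedge\dots\wedge du_k\not\equiv0$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $m>0$ and $s_0,\dots,s_k\in H^0(X,L^m)$ which define a dominant
meromorphic map to $\PP^k$. The equations $t_i^m=s_i$ define a finite
cover of $X$ inside the total space of $L^{\oplus(k+1)}$. Take a
component which maps onto $X$, and resolve its singularities and the
base ideal of $t_0,\dots,t_k$. This gives a manifold $Y_1$ with a
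surjection onto $\PP^k$, such that the pull-back of $\OO(1)$ is a
subsheaf of the pull-back of $L$.

Next choose an abelian variety $S$ with a finite surjection
$S\to\PP^k$. Let $Y_2$ be a resolution of a component of
$Y_1\times_{\PP^k}S$ which maps onto $Y_1$. Then $Y_2\to S$ is
surjective. Its Stein factorization is finite over $S$, hence
projective. Let $B$ be a projective resolution of it, and let $Y$
resolve the map $Y_2\dashrightarrow B$. The $\beta_i$ are the
pull-backs of a basis of $H^0(S,\Omega^1_S)$, and $A$ and the $a_i$ are
the pull-backs of $\OO(1)$ and of the homogeneous coordinates.
\end{proof}

\begin{notation}\label{not:setup}
Suppose that $L\subset\Omega^p_X$ and $k=\kappa(L)\geq1$. We fix data
as in lemma~\ref{lem:cover} and write $r=N-k$ for the dimension of a
general fibre $F$ of $f$. The composition
$f^*A\to g^*L\to g^*\Omega^p_X\to\Omega^p_Y$ is a non-zero twisted form
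$$
\theta\in H^0(Y,\Omega^p_Y\otimes f^*A^{-1}).
$$
\end{notation}

\begin{cor}\label{cor:horizontal}
If $\theta$ is horizontal for some dominant meromorphic map from $Y$ to
a projective variety, then $k\leq p$.
\end{cor}

\begin{proof}
By lemma~\ref{lem:horizontal} the holomorphic forms $a_0\theta$ and
$a_i\theta=u_ia_0\theta$ are closed. Hence $du_i\wedge\theta=0$ for
$i=1,\dots,k$. At a general point the non-zero $p$-form $\theta$ is
therefore divisible by $du_1\wedge\dots\wedge du_k$.
\end{proof}

\subsection{Forms of top vertical degree}

\begin{prop}\label{prop:top}
Let $\psi\in H^0(Y,\Omega^q_Y\otimes f^*A^{-j})$, where $j\geq1$ and
$1\leq r\leq q\leq N-1$. Then $\psi$ has no term of vertical degree
$r$.
\end{prop}

\begin{proof}
Let $\beta_I$ be a product of $N-1-q$ of the forms $\beta_i$. Both
$a_0^j\psi\wedge\beta_I$ and
$$
u_i\cdot a_0^j\psi\wedge\beta_I=a_ia_0^{j-1}\psi\wedge\beta_I
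$$
are holomorphic $(N-1)$-forms on $Y$. They are closed by
fact~\ref{fact:stokes}, and so $du_i\wedge\psi\wedge\beta_I=0$. At a
general point of $B$ the forms $du_i\wedge\beta_I$ span
$\Omega_B^{N-q}$. Thus $\psi\wedge\gamma=0$ for every local
$(N-q)$-form $\gamma$ on $B$. Taking for $\gamma$ the products of
coordinate differentials, we see that all coefficients $\psi_{IJ}$ with
$|J|=r$ vanish.
\end{proof}

\begin{cor}\label{cor:N-2}
Every invertible subsheaf $L\subset\Omega^p_X$ has
$\kappa(L)\leq\max\{p,N-2\}$.
\end{cor}

\begin{proof}
Otherwise $k>p$ and $r\leq1$; in particular $p\leq N-1$. If $r=0$, then
every form is horizontal. If $r=1$, then $\theta$ is horizontal by
proposition~\ref{prop:top}. Both cases contradict
corollary~\ref{cor:horizontal}.
\end{proof}

\section{Line bundles in $\Omega^1_X$}\label{sec:one}

After corollary~\ref{cor:N-2}, the upper bound in
theorem~\ref{thm:one} is a statement about fibrations whose fibres are
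surfaces. We first prepare the residue argument which it requires.

\subsection{Periods satisfying a first order equation}

\begin{lem}\label{lem:periods}
Let $h:Z\to C$ be a surjective holomorphic map from a compact complex
manifold to a compact Riemann surface. Let $\alpha$ be a holomorphic
$1$-form on $Z$ and $\lambda$ a meromorphic $1$-form on $C$ such that
$$
d\alpha=h^*\lambda\wedge\alpha .
$$
If $\alpha$ restricts to a non-zero form on the general fibre, then it
restricts to a non-zero form on every fibre over $C^\circ$.
\end{lem}

\begin{proof}
After blowing up inside the singular fibres, we may assume that these
have normal crossing support. The form $\alpha$ is closed on the
general fibre and, by continuity, on all fibres over $C^\circ$. A
non-zero holomorphic $1$-form on a compact complex manifold is not
exact. So there is a locally constant, multivalued family of $1$-cycles
$\Gamma_c\subset h^{-1}(c)$ over $C^\circ$ whose period
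$$
P(c)=\int_{\Gamma_c}\alpha
$$
is not identically zero. If $v$ is a real vector field on $C^\circ$ and
$\tilde v$ a lift, Cartan's formula gives
$$
v(P)=\int_{\Gamma_c}\iota_{\tilde v}\,d\alpha=\lambda(v)\,P
$$
away from the poles of $\lambda$. Thus $P$ is a multivalued holomorphic
function on $C^\circ$, and $\lambda=dP/P$. In particular, the residue
of $\lambda$ at $c\in C^\circ$ is a non-negative integer, and it is
positive if $\alpha$ restricts to zero on $h^{-1}(c)$.

\subsubsection*{Claim} The residue of $\lambda$ at a point of
$C\setminus C^\circ$ is a non-negative rational number.

\subsubsection*{Application of the claim} The residues of $\lambda$ are
all non-negative and their sum is zero. Hence they all vanish, which
proves the lemma.

\subsubsection*{Proof of the claim} Let $t$ be a coordinate centred at
the point, and let $Z_0$ be the fibre over it. On a small disc write
$\lambda=\rho\,dt/t+d\varphi$, with $\rho\in\C$ and $\varphi$
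meromorphic. Each point of $Z_0$ is the centre of a coordinate polydisc
on which
\begin{equation}\label{eq:chart}
t=x_1^{e_1}\cdots x_l^{e_l},\qquad e_i\geq1 .
\end{equation}
There the vector field $\xi=e_1^{-1}x_1\,\partial/\partial x_1$ lifts
$t\,\partial/\partial t$.

We show first that $\varphi$ is holomorphic. A partition of unity glues
the real vector fields $-(\xi+\bar\xi)$ to a smooth vector field near
the compact set $\{|t|\leq\varepsilon\}\subset Z$. Its flow at time
$s\geq0$ maps the fibre over $t$ to the fibre over $e^{-s}t$. By
Gronwall's inequality it multiplies lengths by at most $e^{Ms}$, for a
constant $M$. Transporting the cycles from the circle $|t|=\varepsilon$,
we obtain $P(t)=O(|t|^{-M})$ for $0\leq\arg t\leq2\pi$. But $P$ is a
non-zero constant multiple of $t^\rho e^{\varphi}$. So $e^\varphi$ has
no essential singularity, and $\varphi$ has no pole.

Near $Z_0$ we now replace $\alpha$ by $e^{-\varphi}\alpha$. Then
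$$
\nabla\alpha=0,\qquad\text{where}\quad
\nabla=d-\rho\,\frac{dt}{t}\wedge{}\ .
$$
Suppose that $\rho\notin\Q_{\geq0}$, and work on a polydisc
\eqref{eq:chart}. The operator
$$
T=\nabla\iota_\xi+\iota_\xi\nabla=\Lie_\xi-\rho
$$
commutes with $\nabla$. It multiplies a monomial of degree $j$ in $x_1$
by $j/e_1-\rho$. These numbers are bounded away from zero, so $T$ is
bijective on holomorphic functions. It is also injective on $1$-forms
with logarithmic poles along $Z_0$, because $\Lie_\xi$ kills the basis
$dx_1/x_1,\dots,dx_l/x_l,dx_{l+1},\dots$ of these forms. Put
$w=T^{-1}(\iota_\xi\alpha)$. Then
$$
T(\alpha-\nabla w)=\nabla\iota_\xi\alpha-\nabla Tw=0,
$$
and hence $\alpha=\nabla w$.

At each point of $Z_0$ the germ of a holomorphic solution $w$ is
unique, since $\nabla w=0$ implies $Tw=0$ in a polydisc centred at that
point. The local solutions therefore glue on a neighbourhood of $Z_0$.
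On the nearby fibres we get $\alpha=dw$, so $P\equiv0$. This
contradiction proves the claim.
\end{proof}

\subsection{Fibrations in surfaces. Proof of the upper bound}

\begin{prop}\label{prop:N-3}
Every invertible subsheaf $L\subset\Omega^1_X$ has
$\kappa(L)\leq\max\{1,N-3\}$.
\end{prop}

\begin{proof}
We use notation~\ref{not:setup} with $p=1$. By
corollary~\ref{cor:N-2} we only have to exclude the case $k\geq2$,
$r=2$. In this case $N\geq4$. Put $\alpha=a_0\theta$. By
corollary~\ref{cor:horizontal} it is not horizontal, so
$\alpha|_F\neq0$.

The fibre $F$ is a compact surface, so all holomorphic $1$-forms on it
are closed by fact~\ref{fact:stokes}. In particular $d\alpha|_F=0$.
Near the point $f(F)$ we use $u_1,\dots,u_k$ as coordinates. If $\xi_i$
is a local lift of $\partial/\partial u_i$ to $Y$, then
$$
\gamma_i=(\iota_{\xi_i}d\alpha)|_F
$$
does not depend on the lift. It is thus a global holomorphic $1$-form
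on $F$.

The product $\theta\wedge d\theta$ is a well-defined section of
$\Omega^3_Y\otimes f^*A^{-2}$. Since $2\leq3\leq N-1$,
proposition~\ref{prop:top} shows that it has no term of vertical degree
two. This means that $\alpha|_F\wedge\gamma_i=0$, that is,
\begin{equation}\label{eq:ratio}
\gamma_i=\phi_i\cdot\alpha|_F .
\end{equation}
Here $\phi_i$ is the restriction of a meromorphic function on $Y$.
Indeed, if $\mu_i$ denotes the product of the $du_j$ with $j\neq i$,
then $\phi_i$ is the quotient of the two proportional meromorphic forms
$d\alpha\wedge\mu_i$ and $du_i\wedge\alpha\wedge\mu_i\not\equiv0$.

\subsubsection*{Case 1: some $\phi_i$ is not constant on the general
fibre} Then the map $(f,\phi_i):Y\dashrightarrow B\times\PP^1$ is
dominant. Both $\gamma_i$ and $\alpha|_F$ are closed, so
\eqref{eq:ratio} gives $d\phi_i\wedge\alpha=0$ on $F$. Hence
$$
\alpha\wedge d\phi_i\wedge du_1\wedge\dots\wedge du_k=0
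$$
on $Y$. In other words, $\theta$ is horizontal for $(f,\phi_i)$. This
contradicts corollary~\ref{cor:horizontal}.

\subsubsection*{Case 2: all $\phi_i$ are constant on the general fibre}
Then the image of $(f,\phi_i)$ is a subvariety of $B\times\PP^1$
birational to $B$, so $\phi_i$ is a rational function on $B$. Consider
the rational $1$-form $\lambda_0=\sum\phi_i\,du_i$. By
\eqref{eq:ratio} the $2$-form $d\alpha-\lambda_0\wedge\alpha$ is
horizontal.

Fix a general point $b\in B^\circ$, and put $u=u_1-u_1(b)$. The form
$$
\alpha'=u\,\alpha=(a_1-u_1(b)a_0)\,\theta
$$
is holomorphic on $Y$. Let $C$ be the normalization of an irreducible
curve through $b$ on which $u$ is not constant. Let $h:Z\to C$ be a
resolution of the component of $Y\times_BC$ which dominates $C$, chosen
to be an isomorphism over $B^\circ$. Horizontal $2$-forms pull back to
zero on $Z$, so there
$$
d\alpha'=h^*\Bigl(\lambda_0+\frac{du}{u}\Bigr)\wedge\alpha' .
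$$
The form $\alpha'$ is non-zero on the general fibre of $h$, because
$\alpha$ is non-zero on $f^{-1}(b)$ and $u\not\equiv0$ on $C$. But it
vanishes on the smooth fibre $f^{-1}(b)$. This contradicts
lemma~\ref{lem:periods}.
\end{proof}

\subsection{Bundles with parallelizable fibre}

Fibres of dimension three behave differently, because a connected group
of automorphisms can rescale a non-closed $1$-form.

\begin{prop}\label{prop:bundle}
Let $A$ be a line bundle on a compact complex manifold $B$. There is a
holomorphic fibre bundle $f:X\to B$ with compact connected fibres of
dimension three, and a non-singular foliation of codimension one on $X$
whose conormal bundle is $f^*A$.
\end{prop}

\begin{proof}
Let $\Gamma$ be a cocompact lattice in $G=\mathrm{PGL}_2(\C)$, and put
$Q=G/\Gamma$. The right invariant Maurer--Cartan form
$$
dg\cdot g^{-1}=
\begin{pmatrix}\eta_0/2&\eta_+\\ \eta_-&-\eta_0/2\end{pmatrix}
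$$
descends to $Q$. Its entries trivialize $\Omega^1_Q$, and
$d\eta_-=\eta_-\wedge\eta_0$.

Let $z$ be a nowhere vanishing holomorphic function on an open set
$U\subset B$. Pulling back by the automorphism
$(b,q)\mapsto(b,\diag(z(b),1)\cdot q)$ of $U\times Q$ has the effect
\begin{equation}\label{eq:gauge}
\eta_+\mapsto z\,\eta_+,\qquad
\eta_-\mapsto z^{-1}\eta_-,\qquad
\eta_0\mapsto\eta_0+\frac{dz}{z}.
\end{equation}
Choose transition functions $z_{ij}$ for $A$, so that a section is
given by functions with $s_i=z_{ij}s_j$. Glue the products
$U_i\times Q$ by $q_i=\diag(z_{ij},1)\cdot q_j$, and call the result
$X$. Write $\eta_{-,i}$ for the form $\eta_-$ on $U_i\times Q$. By
\eqref{eq:gauge} we have $s_i\,\eta_{-,i}=s_j\,\eta_{-,j}$ for every
local section of $A$. This embeds $f^*A$ as a subbundle of
$\Omega^1_X$. It is integrable, since $\eta_-\wedge d\eta_-=0$.
\end{proof}

The construction needs no holomorphic connection on $A$. The
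obstruction to a connection, the Atiyah cocycle $dz_{ij}/z_{ij}$ of
\cite{Ati57}, enters \eqref{eq:gauge} only through $\eta_0$.

\begin{proof}[Proof of theorems~\ref{thm:one} and~\ref{thm:p}]
The upper bounds are proposition~\ref{prop:N-3} and
corollary~\ref{cor:N-2}. The value $p$ is attained on a product of $N$
curves of genus two, by the pull-back of the canonical bundle of the
product of $p$ of them.

Suppose now that $p\leq N-3$. Apply proposition~\ref{prop:bundle} to an
ample line bundle $A$ on an abelian variety $B$ of dimension $N-3$.
Then $\kappa(f^*A)=N-3$, which settles the case $p=1$. For general $p$,
the wedge product with a non-zero invariant $(p-1)$-form on $B$ embeds
$f^*A$ in $\Omega^p_X$.
\end{proof}

\begin{rem}\label{rem:CdF}
For $B=\PP^1$ and $A=\OO(1)$ we get a fourfold with two linearly
independent integrable holomorphic $1$-forms whose wedge product is
zero. They are not closed, so they do not come from a curve. Thus the
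Castelnuovo--de~Franchis lemma fails for integrable forms in dimension
four, although the inequality $\kappa(L)\leq1$ still holds there.
\end{rem}

\section{Contact manifolds of positive Kodaira dimension}
\label{sec:contact}

\begin{notation}
In this section $N=2n+1\geq3$. A $1$-form $\alpha$ is a \emph{contact
form} if $\alpha\wedge(d\alpha)^n$ vanishes nowhere. Its \emph{Reeb
field} $R$ is defined by $\alpha(R)=1$ and $\iota_Rd\alpha=0$. A
\emph{contact structure} on $X$ is a line subbundle
$L\subset\Omega^1_X$ locally generated by contact forms. The map
$\alpha^{\otimes(n+1)}\mapsto\alpha\wedge(d\alpha)^n$ identifies
$L^{n+1}$ with $K_X$, so $\kappa(X)=\kappa(L)$.
\end{notation}

\subsection{Reeb fields. Proof of the upper bound}

\begin{prop}\label{prop:reeb}
If $X$ is a compact contact manifold, then $\kappa(X)\leq n$.
\end{prop}

\begin{proof}
We may assume that $k=\kappa(L)\geq1$, and use
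notation~\ref{not:setup}. The holomorphic $1$-forms
$\alpha_i=a_i\theta$ on $Y$ are contact forms near a general point. Let
$R_0,\dots,R_k$ be their Reeb fields there.

The forms $\alpha_i\wedge(d\alpha_i)^{n-1}\wedge\beta_j$ are
holomorphic of degree $N-1$, hence closed. Since
$(d\alpha_i)^n=\iota_{R_i}(\alpha_i\wedge(d\alpha_i)^n)$, we obtain
$$
0=\beta_j\wedge(d\alpha_i)^n
 =\beta_j(R_i)\cdot\alpha_i\wedge(d\alpha_i)^n .
$$
The $\beta_j$ span $\Omega^1_B$ at a general point, so all the $R_i$
are tangent to the fibres of $f$.

For $i\geq1$ we have $\alpha_i=u_i\alpha_0$, and so
$d\alpha_i=du_i\wedge\alpha_0+u_i\,d\alpha_0$. Contract this with
$R_i$, using $du_i(R_i)=0$ and $\alpha_0(R_i)=1/u_i$. The result is
\begin{equation}\label{eq:reeb}
\iota_{R_i}d\alpha_0=\frac{du_i}{u_i^2},\qquad i=1,\dots,k .
\end{equation}
The right hand sides are linearly independent, whereas $R_0$ is a
non-zero vector in the kernel of $d\alpha_0$. Thus $R_0,\dots,R_k$ are
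$k+1$ independent vectors tangent to a fibre of dimension $2n+1-k$.
This gives $k\leq n$.
\end{proof}

The same vector fields show where to look for extremal examples.

\begin{cor}
If $K_X$ is semi-ample and $\kappa(X)=n$, then the general fibre of the
Iitaka fibration has a finite \'etale cover which is a complex torus.
\end{cor}

\begin{proof}
In the proof of lemma~\ref{lem:cover} we can take sections $s_i$ which
come from the base of the Iitaka fibration. They have no zeroes near a
general fibre, so the cover $t_i^m=s_i$ is \'etale there. Let $F'$ be a
component of the preimage of that fibre. Near $F'$ the sections $t_i$
of $L$ are contact forms, and they pull back to the $\alpha_i$. By
continuity and \eqref{eq:reeb}, their Reeb fields $R_0,\dots,R_n$ are
tangent to $F'$ and trivialize its tangent bundle.

Put $u_0=1$, so that \eqref{eq:reeb} also holds for $i=0$. Since
$R_i(u_j)=0$ and $\Lie_{R_i}d\alpha_0=0$, we find
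\begin{align*}
\alpha_0([R_i,R_j])&=R_i(u_j^{-1})-R_j(u_i^{-1})-d\alpha_0(R_i,R_j)=0,\\
\iota_{[R_i,R_j]}d\alpha_0&=\Lie_{R_i}(du_j/u_j^2)=0 .
\end{align*}
So the $R_i$ commute, and $F'$ is a torus.
\end{proof}

\subsection{Contact structures on families of tori}

We use the construction of \cite{DM96}, in a form which needs no
polarization. Let $V_\Z$ be a lattice of rank $2n+2$, and put
$V_\C=V_\Z\otimes\C$. Let $\Lambda\subset V_\C\setminus\{0\}$ be a
connected, locally closed, $\C^*$-invariant complex submanifold of
dimension $n+1$ such that
\begin{equation}\label{eq:split}
V_\C=T_v\Lambda\oplus\overline{T_v\Lambda}
\qquad\text{for all }v\in\Lambda .
\end{equation}
Let $\Gamma\subset\mathrm{GL}(V_\Z)$ be a subgroup which preserves
$\Lambda$ and acts freely, properly and cocompactly on $\Lambda/\C^*$.
Denote the quotient by $B$. The tautological bundle $\OO(-1)$ on
$\Lambda/\C^*$ descends to a line bundle $M$ on $B$.

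\begin{prop}\label{prop:tori}
In this situation there is a compact contact manifold $(X,L)$ of
dimension $2n+1$ and a submersion $f:X\to B$, with complex tori as
fibres, such that $L\cong f^*M$.
\end{prop}

\begin{proof}
By \eqref{eq:split}, restriction of linear forms is an isomorphism of
real vector spaces $V_\R^*\to T_v^*\Lambda$. So the differentials
$d\ell$, for $\ell\in V_\Z^*$, form a lattice in every cotangent space
of $\Lambda$. Translation by a closed $1$-form preserves the canonical
symplectic form $\omega$ of $T^*\Lambda$, and so does $\Gamma$. Hence
$\omega$ descends to
$$
W=T^*\Lambda/(V_\Z^*\rtimes\Gamma),
$$
which is a family of compact tori over $\Lambda/\Gamma$.

For $z\in\C^*$ we have $T_{zv}\Lambda=T_v\Lambda$ as subspaces of
$V_\C$. We can therefore let $\C^*$ act on $T^*\Lambda$ by
$(v,\zeta)\mapsto(zv,\zeta)$. This action commutes with the
translations and with $\Gamma$. It multiplies the Liouville form
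$\zeta(dv)$, and hence $\omega$, by $z$. The quotient $X=W/\C^*$ is a
family of tori $f:X\to B$, and $W$ is the total space of $f^*M$ minus
the zero section.

Let $E$ be the vector field generating the action. The $1$-form
$\iota_E\omega$ has no zeroes, kills $E$ and has weight one. So it
embeds $f^*M$ as a subbundle $L\subset\Omega^1_X$. In a local
trivialization of $W$ we have $\iota_E\omega=z\alpha$, where $\alpha$
generates $L$. Then $\omega=\Lie_E\omega=d(z\alpha)$, and
$$
\omega^{n+1}=(n+1)\,z^n\,dz\wedge\alpha\wedge(d\alpha)^n .
$$
Thus $\alpha$ is a contact form.
\end{proof}

\subsection{Arithmetic examples. Proof of theorem~\ref{thm:contact}}

If $M$ is ample, then $K_X=f^*M^{n+1}$ is semi-ample and $\kappa(X)=n$.
In view of proposition~\ref{prop:reeb}, it remains to find data
$(V_\Z,\Lambda,\Gamma)$ with ample $M$ for $n=1,3,5$.

We use the following standard facts, see \cite{Bor69}. An arithmetic
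subgroup of a semisimple group which is anisotropic over $\Q$ is
cocompact in the group of real points. It has a torsion free subgroup
of finite index, and it preserves a lattice in every representation
defined over $\Q$. In each example $\Gamma$ will be a torsion free
arithmetic subgroup of the identity component of such a real group, and
$\Lambda/\C^*$ will be the associated Hermitian symmetric space. The
action is then free, proper and cocompact.

We write $\mathcal H=\{c\,(\tau,1): c\in\C^*,\ \operatorname{Im}\tau>0\}
\subset\C^2$ for the cone over the upper half plane.

\subsubsection{The case $n=1$}\label{sec:n=1}
Take $V_\Z=\Z[i]^2$ with the Hermitian form $H=|x|^2-3|y|^2$. It is
anisotropic over $\Q(i)$, because $3$ is not a norm. Let $\Gamma$ be a
torsion free subgroup of finite index in $\mathrm{SU}(H,\Z[i])$.
Multiplication by $i$ gives an eigenspace decomposition
$V_\C=U\oplus\overline U$ with $U\cong\C^2$. The open cone
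$\Lambda=\{H<0\}\subset U$ satisfies \eqref{eq:split}. The base $B$ is
a compact quotient of the disc, and $M^2\cong K_B$ is ample.

\subsubsection{The case $n=3$}
Let $K$ be a totally real cubic field, and let $\ell$ be a prime which
splits completely in $K$. Let $D$ be the quaternion algebra over $K$
ramified exactly at two of the three places above $\ell$. It is a
division algebra, so its group $D^1$ of elements of reduced norm one is
anisotropic over $\Q$. Moreover $D^1(\R)=\mathrm{SL}_2(\R)^3$.

The local invariant of the corestriction $\mathrm{Cor}_{K/\Q}D$ at a
place of $\Q$ is the sum of the invariants of $D$ above that place. All
these sums are zero, so $\mathrm{Cor}_{K/\Q}D\cong M_8(\Q)$. As in
\cite{Mum69}, the norm map gives a representation $V$ of $D^1$ defined
over $\Q$, with $V_\R=\R^2\otimes\R^2\otimes\R^2$. Put
$$
\Lambda=\{v_1\otimes v_2\otimes v_3: v_j\in\mathcal H\}.
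$$
The eight tensors obtained from $v_1\otimes v_2\otimes v_3$ by
conjugating some of the factors form a basis of $V_\C$. The tangent
space of $\Lambda$ is spanned by the four with at most one conjugated
factor, and its conjugate by the other four. So \eqref{eq:split} holds.
The base $B$ is a compact quotient of the tridisc, and again
$M^2\cong K_B$ is ample.

\subsubsection{The case $n=5$}
Let $D$ be an indefinite quaternion division algebra over $\Q$, and let
$\ell$ be a prime at which it ramifies. On $V=D^{\oplus3}$ consider a
skew-Hermitian form $H(x,y)=\sum\bar x_jq_jy_j$, where the $q_j$ are
non-zero pure quaternions. The group $\mathrm{SU}(H)$ acts on $V$ from
the left and $D^1$ acts from the right. Over $\R$ we have
$V_\R=\R^6\otimes\R^2$, with the standard action of
$\mathrm{SO}(S)\times\mathrm{SL}_2(\R)$. Here $S$ is the orthogonal sum
of the three binary forms $\det(x,q_jy)$. Such a binary form is
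definite if $q_j$ has positive reduced norm, and it changes sign with
$q_j$.

Over the division algebra $D\otimes\Q_\ell$ there is an anisotropic
skew-Hermitian form of rank three \cite{Tsu61}, and we may take it to
be diagonal. Anisotropy at $\ell$ and the signature of $S$ are open
conditions on $(q_1,q_2,q_3)$. By weak approximation we can thus choose
$H$ anisotropic, with $S$ of signature $(2,4)$. Then
$\mathrm{SU}(H)\times D^1$ is anisotropic over $\Q$. We take for
$\Gamma$ a product of subgroups of the two factors.

Let $\mathcal Q$ be one of the two components of
$\{w\in\C^6: S(w,w)=0,\ S(w,\bar w)>0\}$, and put
$$
\Lambda=\{w\otimes v: w\in\mathcal Q,\ v\in\mathcal H\}.
$$
Write $\C^6=\C w\oplus U\oplus\C\bar w$, where
$U=\overline U$ is the orthogonal complement of $w$ and $\bar w$. Then
$$
T_{w\otimes v}\Lambda=\bigl((\C w\oplus U)\otimes v\bigr)\oplus
\C\,(w\otimes\bar v),
$$
and this space is complementary to its conjugate. The base is a product
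$B=B_1\times B_2$ of a compact quotient of $\mathcal Q/\C^*$, of
dimension four, and a curve. We have $M=M_1\boxtimes M_2$ with
$M_1^4\cong K_{B_1}$ and $M_2^2\cong K_{B_2}$, so $M$ is ample.

This completes the proof of theorem~\ref{thm:contact}.

\end{document}
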